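\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }

\begin{document}
\title{Partial Hooks and the Factorization of\\ Hook Length Polynomials for Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} Du and Liu wrote the $(x,m)$-Catalan number as a sum over $(m+1)$-ary trees of a product of hook weights. We show that, with a second hook length in the weight, the same trees give the $(x,y)$-Catalan number for every $x$ and $y$. This follows from a formula for forests with given degrees and arbitrary vertex masses, in which all partial hooks appear at once. We also prove a converse. For any weights on trees, if the sums over forests, viewed as polynomials in the number of trees, have only integer roots, then up to scaling they are the products given by our two-hook formula.

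\section{Introduction}

Our starting point is Postnikov's identity \cite{Post}
\[
\frac{n!}{2^n}\sum_{T}\prod_{v}\left(1+\frac1{h_v}\right)=(n+1)^{n-1}.
\]
Here $T$ runs over the complete binary trees with $n$ internal vertices and $v$ over the internal vertices of $T$. The hook length $h_v$ counts the internal vertices weakly below $v$. Du and Liu \cite{DL} proved a polynomial version conjectured by Lascoux, and extended it to the set $\mathcal T_{m+1}(n)$ of complete $(m+1)$-ary trees with $n$ internal vertices:
\begin{equation}\label{DL}
\sum_{T\in\mathcal T_{m+1}(n)}\prod_v\frac{(mh_v+1)x+1-h_v}{(m+1)h_v}=\frac1{mn+1}\binom{(mn+1)x}{n}.
\end{equation}
The right side is their $(x,m)$-Catalan number $C_{x,m}(n)$. They also found a hook sum over plane forests that equals $C_{x,2}(n)$.

Several extensions are known. Liu \cite{Liu} allowed any degree sequence. Seo \cite{Seo} and Gessel and Seo \cite{GS} obtained such identities by counting labelled trees by proper vertices. Sun and Zhang \cite{SZ} replaced $h_v$ by two other hook lengths, one at a time. One of them is the number $h'_v$ of internal vertices weakly below $v$ that remain when the last subtree of $v$ is discarded, and it leads to $C_{x,m+1}(n)$. In all these formulas for $(m+1)$-ary trees, the second index of the Catalan number is tied to the arity. Han's expansion technique \cite{Han}, developed further in \cite{CGG,Kuba}, removes this restriction, but its weights are quotients of products whose length grows with $h_v$. Multivariate hook formulas of another kind, for increasing trees, are given in \cite{FG,FGL}.

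We show that the restriction disappears when $h_v$ and $h'_v$ are used together. Put $\varphi(s)=s(sx-1)$. For all $m,n\ge1$ and all $x,y$,
\begin{equation}\label{main}
\sum_{T\in\mathcal T_{m+1}(n)}\prod_v\left(\frac{\varphi(y)}{m(m+1)}+\frac{\varphi(y-m-1)}{(m+1)h_v}-\frac{\varphi(y-m)}{m\,h'_v}\right)=\frac1{yn+1}\binom{(yn+1)x}{n}.
\end{equation}
The case $y=m$ is (\ref{DL}), and the case $y=m+1$ is the first formula of Sun and Zhang. The case $(m,y)=(1,2)$ is the formula of Du and Liu for plane forests, because the usual bijection with binary trees turns the hook length of a forest into $h'_v$. The case $(m,x,y)=(1,-2/3,0)$ says that
\[
n!\sum_{T\in\mathcal T_2(n)}\prod_v\left(\frac1{h_v}+\frac1{h'_v}\right)=2\cdot5\cdots(3n-1).
\]
Table \ref{tab} checks this for $n=3$, where $8+12+20+16+24=2\cdot5\cdot8$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c}
shape of the tree & pairs $(h_v,h'_v)$ & contribution\\\hline
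left, left & $(3,3),(2,2),(1,1)$ & 8\\
left, right & $(3,3),(2,1),(1,1)$ & 12\\
balanced & $(3,2),(1,1),(1,1)$ & 20\\
right, left & $(3,1),(2,2),(1,1)$ & 16\\
right, right & $(3,1),(2,1),(1,1)$ & 24
\end{tabular}
\caption{The two hook lengths in the trees of $\mathcal T_2(3)$.}\label{tab}
\end{table}

It is natural to ask whether more hooks, or quite different weights, give further product formulas. We prove that they do not, in the following sense. Put any weights on trees, and regard the sum over forests of $\ell$ trees with $n$ internal vertices as a polynomial in $\ell$. If its roots are always integers, or if they fill a fixed finite set of arithmetic progressions, then after scaling it equals
\begin{equation}\label{gould}
\frac{\ell}{n!}\prod_{i=1}^{n-1}\bigl(\ell+ia+(n-i)b\bigr)
\end{equation}
for some constants $a,b$. Up to normalization these are the classical Abel and Gould polynomials \cite{Roman}. The forest version of (\ref{main}) produces every one of them, for every $m\ge1$.

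In Section 2 we evaluate the hook sum for all partial hooks, on forests with given degrees and vertex masses. In Section 3 we derive the two-hook product formula and (\ref{main}). Section 4 proves the converse. In Section 5 we return to a single hook and the variable $x$, and show that among the hooks that discard $j$ subtrees only $h_v$ and $h'_v$ give a factorization.

\section{Partial hooks and forests with given degrees}

In this section we define partial hook lengths and sum the resulting weights over all forests with given degrees.

All trees are plane trees. The {\it degree} of a vertex is its number of children, and a vertex is {\it internal} if its degree is positive. A tree may be a single leaf. Fix positive integers $d_1,\dots,d_n$ with $n\ge1$, and put $D=d_1+\dots+d_n$. Let $\mathcal F_\ell(\mathbf d)$ be the set of sequences of $\ell$ trees whose internal vertices are labelled $1,\dots,n$, with vertex $v$ of degree $d_v$. Leaves carry no labels. Give each internal vertex $v$ an indeterminate {\it mass} $t_v$.

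\begin{defn}
For $S\subseteq\{1,\dots,d_v\}$, the {\rm $S$-hook} of $v$ consists of $v$ and the internal vertices of the subtrees of $v$ whose positions lie in $S$. Its {\rm length} $h_v^S$ is its total mass divided by $t_v$. We write $h_v^{(j)}$ for $h_v^S$ when $S=\{1,\dots,d_v-j\}$, and put $h_v=h_v^{(0)}$ and $h'_v=h_v^{(1)}$.
\end{defn}

When the masses are equal, $h_v^S$ is the number of vertices in the hook. We consider the weights
\begin{equation}\label{rho}
\rho_v=1+\sum_{S\neq\emptyset}c_{v,S}\left(1-\frac1{h_v^S}\right),
\end{equation}
with complex coefficients $c_{v,S}$. These are all the linear combinations of $1$ and the $1/h_v^S$ whose coefficients add up to $1$. We call the weights {\it balanced} if, for each $j\ge0$, the number
\[
\theta_j=\sum_{|S|=d_v-j}|S|\,c_{v,S}
\]
does not depend on $v$; it is $0$ if $j\ge d_v$. For $(m+1)$-ary trees with the same weight at every vertex, this is no restriction.

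The formal Laplace transform $Y\mapsto\widehat Y$ sends $w^k/k!$ to $s^{-k-1}$. Define a power series $Y(w)=w+\cdots$ by
\begin{equation}\label{Y}
\widehat Y(s)=\frac1{s(s-1)\Theta(s)},\qquad \Theta(s)=1+\sum_{j\ge0}\frac{\theta_j}{s-j}.
\end{equation}
For any series $Y(w)=w+\cdots$, put
\[
B_n^Y(X)=(n-1)!\,[w^{n-1}]\,e^{Xw}\left(\frac w{Y(w)}\right)^n .
\]

\begin{theo}\label{general}
For balanced weights,
\begin{equation}\label{gen}
\sum_{F\in\mathcal F_\ell(\mathbf d)}\prod_{v=1}^n\rho_v=\ell\,B_n^Y(\ell+D).
\end{equation}
In particular, the sum does not depend on the masses. For given $n$, $\ell$ and $\theta_j$, it depends on the degrees only through $D$.
\end{theo}

\pf We work in the ring $\mathbb C(t_1,\dots,t_n)[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$. Let $\mathfrak m$ be the ideal generated by the $z_v$, and write $z^U=\prod_{v\in U}z_v$. Let $A\in1+\mathfrak m$ be the element whose coefficient of $z^U$ is the total weight of the trees with internal vertex set $U$. The left side of (\ref{gen}) is $[z_1\cdots z_n]A^\ell$.

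The linear map $E$ that multiplies $z^U$ by $\sum_{v\in U}t_v$ is a derivation, and it is invertible on $\mathfrak m$. Decomposing a tree at its root gives
\begin{equation}\label{root}
A=1+\sum_v\Bigl(z_vA^{d_v}+\sum_{S\ne\emptyset}c_{v,S}\,A^{d_v-|S|}\bigl(z_vA^{|S|}-E^{-1}(t_vz_vA^{|S|})\bigr)\Bigr).
\end{equation}
This equation has only one solution in $1+\mathfrak m$, since the coefficient of $z^U$ on the right involves the coefficients of $A$ only at proper subsets of $U$.

Write $A=e^w$. The product rule gives
\[
z_ve^{kw}-E^{-1}(t_vz_ve^{kw})=k\,E^{-1}(z_ve^{kw}\,Ew).
\]
Put $Z=\sum_vz_ve^{d_vw}$. Because the weights are balanced, (\ref{root}) is equivalent to
\begin{equation}\label{root2}
e^w-1=Z+\sum_j\theta_j\,e^{jw}E^{-1}\bigl(e^{-jw}Z\,Ew\bigr).
\end{equation}
Now let $w\in\mathfrak m$ be the solution of
\begin{equation}\label{func}
Y(w)=\sum_vz_ve^{d_vw}.
\end{equation}
For this $w$ we have $Z=Y(w)$, and the chain rule gives $E^{-1}(e^{-jw}Z\,Ew)=\int_0^we^{-ju}Y(u)\,du$. So (\ref{root2}) follows from the identity of power series
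\[
e^w-1=Y(w)+\sum_j\theta_j\int_0^we^{j(w-u)}Y(u)\,du .
\]
The Laplace transform of this identity is (\ref{Y}). By uniqueness, $\log A$ is the solution of (\ref{func}).

Finally, apply Lagrange inversion \cite[Section 5.4]{EC2} to (\ref{func}). The part of $A^\ell$ of degree $n$ in the $z_v$ is
\[
\frac\ell n\,[u^{n-1}]\,e^{\ell u}\left(\frac u{Y(u)}\right)^n\Bigl(\sum_vz_ve^{d_vu}\Bigr)^n,
\]
and the last factor equals $n!\,z_1\cdots z_n\,e^{Du}$. \qed

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item The only denominators in (\ref{gen}) are sums of masses. So the masses may be replaced by any positive numbers.
\item Suppose that each $v$ has $e_v$ further children, and that hooks are measured after all edges to such children have been cut. The new generating function $\tilde A$ is obtained from $A$ by the substitution $z_v\mapsto z_v\tilde A^{e_v}$, as in \cite[Section 3]{SZ}. This replaces $d_v$ by $d_v+e_v$ in (\ref{func}). Hence (\ref{gen}) holds with $D=\sum_v(d_v+e_v)$, which extends the second formula of Sun and Zhang.
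\end{enumerate}

\section{Hook length polynomials with two hooks}

In this section we specialize Theorem \ref{general} to the hook lengths $h_v$ and $h'_v$. The sum then factors completely.

\begin{theo}\label{two}
Let all $d_v\ge2$. For all $\mu,\nu$ and all masses,
\begin{multline}\label{twoeq}
\sum_{F\in\mathcal F_\ell(\mathbf d)}\prod_{v=1}^n\left(\frac{(d_v-\mu)(d_v-\nu)}{d_v(d_v-1)}+\frac{\mu\nu}{d_vh_v}-\frac{(1-\mu)(1-\nu)}{(d_v-1)h'_v}\right)\\
=\ell\prod_{i=1}^{n-1}\bigl(\ell+D-i\mu-(n-i)\nu\bigr).
\end{multline}
In particular, identity (\ref{main}) holds.
\end{theo}

When $\nu=1$ the weight becomes $1-(\mu/d_v)(1-1/h_v)$, and the proof below also allows $d_v=1$. With equal masses, that case is the theorem of Liu \cite{Liu}. We need one classical evaluation.

\begin{lem}\label{eval}
If $\widehat Y(s)=1/((s-\mu)(s-\nu))$, then $B_n^Y(X)=\prod_{i=1}^{n-1}(X-i\mu-(n-i)\nu)$.
\end{lem}

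\pf Both sides are polynomials in $\mu$ and $\nu$, so we may assume that $\kappa=\mu-\nu\neq0$. Then $Y=e^{\nu w}q$ with $q=(e^{\kappa w}-1)/\kappa$. Changing the variable in the residue gives
\[
\mathop{\rm Res}_{w=0}\frac{e^{Xw}}{Y^n}\,dw=[q^{n-1}](1+\kappa q)^{(X-n\nu)/\kappa-1}=\frac1{(n-1)!}\prod_{i=1}^{n-1}(X-n\nu-i\kappa).
\]
\qed

\medskip
\noindent{\it Proof of Theorem \ref{two}:} Put $\theta_0=-\mu\nu$ and $\theta_1=(1-\mu)(1-\nu)$. The weight in (\ref{twoeq}) equals
\[
1+\frac{\theta_0}{d_v}\left(1-\frac1{h_v}\right)+\frac{\theta_1}{d_v-1}\left(1-\frac1{h'_v}\right).
\]
It is balanced, and $s(s-1)\Theta(s)=(s-\mu)(s-\nu)$. So (\ref{twoeq}) follows from Theorem \ref{general} and Lemma \ref{eval}.

Now take equal masses and $d_v=m+1$, and put $a=m+1-\mu$ and $b=m+1-\nu$. Each unlabelled forest has $n!$ labellings. Therefore the sum over unlabelled forests of $\ell$ complete $(m+1)$-ary trees, with weight
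\begin{equation}\label{ab}
\frac{ab}{m(m+1)}+\frac{(a-m-1)(b-m-1)}{(m+1)h_v}-\frac{(a-m)(b-m)}{m\,h'_v},
\end{equation}
equals (\ref{gould}). Take $\ell=1$, $a=y-1/x$ and $b=y$, and multiply each weight by $x$. Since $x(a-k)(b-k)=\varphi(y-k)$, we get (\ref{main}) for $x\ne0$. Both sides of (\ref{main}) are polynomials in $x$ and $y$, so it holds in general. \qed

\medskip
Choosing $b=a$, or $b=0$ and $a=m+1-u$, in (\ref{ab}) gives two identities. The first is Postnikov's when $m=a=1$.

\begin{coro}
\begin{align*}
n!\sum_{T\in\mathcal T_{m+1}(n)}\prod_v\left(\frac{a^2}{m(m+1)}+\frac{(a-m-1)^2}{(m+1)h_v}-\frac{(a-m)^2}{m\,h'_v}\right)&=(an+1)^{n-1},\\
n!\sum_{T\in\mathcal T_{m+1}(n)}\prod_v\left(\frac u{h_v}+\frac{1-u}{h'_v}\right)&=\prod_{i=1}^{n-1}\bigl((m+1-u)i+1\bigr).
\end{align*}
\end{coro}

The masses give an enumerative consequence. Following Shor \cite{Shor}, call the edge from $v$ to a child {\it improper} if the subtree of that child contains a label smaller than $v$. Let $n_1(T)$ be the number of vertices with exactly one improper edge to a child, and $n_2(T)$ the number with at least two.

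\begin{coro}
Define $a,b$ by $a+b=m+(m+1)u_1$ and $ab=m(m+1)u_2$. Summing over the complete $(m+1)$-ary trees with internal vertices labelled $1,\dots,n$, we have
\[
\sum_Tu_1^{n_1(T)}u_2^{n_2(T)}=\prod_{i=1}^{n-1}\bigl(1+ia+(n-i)b\bigr).
\]
\end{coro}

\pf In (\ref{ab}), replace $1/h'_v$ by the average of $1/h_v^S$ over the $m+1$ sets $S$ of size $m$. The $\theta_j$ do not change, so neither does the sum. Put $t_v=\varepsilon^v$ and let $\varepsilon\to0^+$. Then $1/h_v^S$ tends to $1$ if no edge with position in $S$ is improper, and to $0$ otherwise. The weight of a vertex with no improper edge, with one, or with at least two tends to $1$, to $(a+b-m)/(m+1)=u_1$, or to $ab/(m(m+1))=u_2$, respectively. \qed

\medskip
The case $u_1=u_2$ is Seo's enumeration by proper vertices \cite{Seo,GS}.

\medskip
\noindent{\bf Remark:} Du and Liu asked why ternary trees and plane forests have the same hook length polynomial. These are the cases $m=2$ and $m=1$ of (\ref{main}) with $y=2$. Equation (\ref{func}) gives an algebraic reason: raising every degree by one has the same effect as lowering $\mu$ and $\nu$ by one. We do not have a bijection.

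\section{Hook length polynomials that factor}

In this section the weights are arbitrary. Give each tree a complex weight, with weight $1$ for the single leaf, and let the weight of a forest be the product of the weights of its trees. Let $A(z)$ be the generating function of the trees by internal vertices. We assume that its coefficient of $z$ is nonzero, and rescale $z$ so that $A(z)=1+z+\cdots$. The total weight of the forests with $\ell$ trees and $n$ internal vertices is $P_n(\ell)/n!$, where
\[
P_n(X)=n!\,[z^n]A(z)^X .
\]
This is a monic polynomial of degree $n$. Let $Z_n$ be the multiset of its roots.

\begin{theo}\label{rigid}
Let $A(z)=1+z+\cdots$ be any formal power series over $\mathbb C$. Suppose that one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] There is a positive integer $q$ such that all roots of all the $P_n$ lie in $q^{-1}\mathbb Z$.
\item[{\rm(ii)}] There are finitely many $\alpha_i,\beta_i,\delta_i\in\mathbb C$ and $k_i,l_i\in\mathbb Z$ such that, for all large $n$, the multiset $Z_n$ is the union of the progressions $\{\alpha_in+\beta_i+k\delta_i:\ 0\le k<k_in+l_i\}$.
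\end{enumerate}
Then there are $a,b\in\mathbb C$ such that, for all $n\ge1$,
\begin{equation}\label{concl}
P_n(X)=X\prod_{i=1}^{n-1}\bigl(X+ia+(n-i)b\bigr).
\end{equation}
\end{theo}

We will compare an asymptotic expansion of $\sum_{\zeta\in Z_n}e^{\tau\zeta}$ with a congruence between $Z_n$ and $Z_{n+p}$. Let $Y_A(w)$ be the compositional inverse of $\log A(z)$, and put $f(w)=w/Y_A(w)$. Lagrange inversion gives
\begin{equation}\label{lag}
P_n(X)=X\,B_n^{Y_A}(X)\qquad(n\ge1).
\end{equation}

Suppose for the next two lemmas that $A$ has a positive radius of convergence. For large $|\xi|$, let $G(\xi)=1/\xi+\cdots$ be the small solution $w$ of $Y_A'(w)/Y_A(w)=\xi$. Put
\[
V=\frac1{G'},\qquad W=\frac{V'^2}{12V}-\frac{V''}8 .
\]
Then $V\sim-\xi^2$, and $W$ is holomorphic at infinity. For $g$ holomorphic at infinity, let
\[
\mathcal Bg(u)=\frac1{2\pi i}\oint e^{u\xi}g(\xi)\,d\xi,
\]
taken over a large circle. This is an entire function of exponential type. The map $\mathcal B$ sends $\xi^{-k-1}$ to $u^k/k!$, so its kernel consists of the constants. Put $\Psi_0=-\mathcal BG'$ and $\Psi_2=-\mathcal BW$.

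The saddle point method was applied to polynomials like $P_n$ by Knuth \cite{Knuth}. We need it in the following form.

\begin{lem}\label{asym}
There are a constant $R$ and an entire function $\Psi_1$ such that, for large $n$, all $\zeta\in Z_n$ satisfy $|\zeta|<Rn$, and
\begin{equation}\label{expn}
\sum_{\zeta\in Z_n}e^{\tau\zeta}=\frac{\Psi_0(n\tau)}{\tau}+\Psi_1(n\tau)+\tau\,\Psi_2(n\tau)+O(n^{-2}),
\end{equation}
uniformly for $\tau\ne0$ with $n\tau$ in a bounded set.
\end{lem}

\pf Put $K(w)=\xi w-\log Y_A(w)$. By (\ref{lag}),
\[
P_n(n\xi)=\frac{n!\,\xi}{2\pi i}\oint e^{nK(w)}\,dw .
\]
Integrate over the circle $w=w_0e^{i\omega}$, $|\omega|\le\pi$, through the critical point $w_0=G(\xi)$. On it,
\[
K(w)-K(w_0)=\xi w_0(e^{i\omega}-1)-i\omega+\log f(w)-\log f(w_0).
\]
This function of $\omega$ vanishes to second order at $0$. As $\xi\to\infty$ it tends, with all its derivatives, uniformly to $e^{i\omega}-1-i\omega$. Hence there are $R_0$ and $c>0$ such that its real part is at most $-c\omega^2$ whenever $|\xi|\ge R_0$. So Laplace's method \cite[Chapter 4]{Olver} applies uniformly for $|\xi|\ge R_0$, and it gives
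\[
P_n(n\xi)=\frac{n!\,\xi\,e^{nK}}{\sqrt{2\pi nK''}}\left(1+\frac1n\left(\frac{K''''}{8K''^2}-\frac{5K'''^2}{24K''^3}\right)+O(n^{-2})\right),
\]
with $K$ and its derivatives taken at $w_0$. In particular, $P_n(n\xi)\neq0$ for $|\xi|\ge R_0$ and large $n$.

Under the change of variable $w=G(\xi)$ we have $d/dw=V\,d/d\xi$. Thus, at $w_0$,
\[
K''=-V,\qquad K'''=-VV',\qquad K''''=-V(V'^2+VV''),
\]
and the coefficient of $1/n$ above is $W$. Also, the derivative of $K(w_0)$ with respect to $\xi$ is $G$. Cauchy's estimates allow us to take the logarithmic derivative on the circle $|\xi|=R=2R_0$. We obtain
\[
\sum_{\zeta\in Z_n}\frac1{\xi-\zeta/n}=nG+\left(\frac1\xi-\frac{V'}{2V}\right)+\frac{W'}n+O(n^{-2}).
\]
Apply $\mathcal B$ at $u=n\tau$, and use $\mathcal Bg'=-u\,\mathcal Bg$. \qed

\begin{lem}\label{crit}
If $\Psi_0$ and $\Psi_2$ are finite sums of functions of the form $(c+c'u)e^{\lambda u}$, then (\ref{concl}) holds.
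\end{lem}

\pf The map $\mathcal B$ sends $(\xi-\lambda)^{-1}$ to $e^{\lambda u}$ and $(\xi-\lambda)^{-2}$ to $ue^{\lambda u}$. So $G'$ and $W$ are rational functions with poles of order at most two. Suppose that the rational function $V$ has a finite pole, say $V\sim c(\xi-\xi_0)^{-k}$ with $k\ge1$. Then
\[
W\sim-\frac{ck(k+3)}{24}\,(\xi-\xi_0)^{-k-2},
\]
a pole of order at least three. This is impossible, so $V$ is a polynomial. Since $V\sim-\xi^2$, we can write $V=-(\xi+a)(\xi+b)$.

The function $\xi=Y_A'/Y_A$ satisfies $d\xi/dw=V(\xi)$. This says that
\[
Y_A''+(a+b)Y_A'+abY_A=0.
\]
Hence $\widehat{Y_A}(s)=1/((s+a)(s+b))$, and (\ref{concl}) follows from (\ref{lag}) and Lemma \ref{eval}. \qed

\begin{lem}\label{cong}
Suppose that all roots of all the $P_n$ are integers, and that (\ref{concl}) does not hold with $a=b$. Then $A$ has a positive radius of convergence. Moreover, for all large primes $p$ and all $p\le n\le2p$, each residue class modulo $p$ contains exactly one more element of $Z_{n+p}$ than of $Z_n$.
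\end{lem}

\pf The $P_n$ have integer coefficients. By (\ref{lag}), for $n\ge0$ and $r\ge1$,
\begin{equation}\label{coef}
[X^{n-r}]P_n=(n-1)(n-2)\cdots(n-r)\,[w^r]f(w)^n .
\end{equation}
Write $\sigma_r(n)=\sum_{\zeta\in Z_n}\zeta^r$ and $\log f=\gamma_1w+\gamma_2w^2+\cdots$, where the $\gamma_i$ are rational. Newton's identities give
\[
\sigma_1(n)=-n(n-1)\gamma_1,\qquad \sigma_2(n)=n^2(n-1)\gamma_1^2-2n(n-1)(n-2)\gamma_2 .
\]
So the sum of $(\zeta+n\gamma_1)^2$ over the $n-1$ roots of $P_n(X)/X$ is $-2n(n-1)(n-2)\gamma_2$. If $\gamma_2=0$, these real roots all equal $-n\gamma_1$, which we have excluded. Hence $\gamma_2\ne0$.

By the inequality of arithmetic and geometric means, for $n\ge2$,
\[
|P_n'(0)|\le\left(\frac{\sigma_2(n)}{n-1}\right)^{(n-1)/2}\le(Cn)^{n-1}
\]
with a constant $C$. Therefore $\log A=\sum_nP_n'(0)z^n/n!$ converges near $0$, and Lemma \ref{asym} applies.

Let $p$ be a prime. The coefficients of $\log A$ up to degree $p-1$ are $p$-integral. So are those of $Y_A$, and hence those of $f$ up to degree $p-2$. Since $[w^r]f^n=\sum_{k\le r}\binom nk[w^r](f-1)^k$, the right side of (\ref{coef}) is a polynomial in $n$ with $p$-integral coefficients when $r\le p-2$. By Newton's identities,
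\[
\sigma_r(n+p)\equiv\sigma_r(n)\pmod p\qquad(n\ge0,\ 0\le r\le p-2).
\]
Let $N_n(c)$ be the number of elements of $Z_n$ in the class $c\in\mathbb F_p$. The linear system $\sum_cx_cc^r=0$, $0\le r\le p-2$, has rank $p-1$ over $\mathbb F_p$, and its solutions are the constant vectors. Consequently
\begin{equation}\label{const}
N_{n+p}(c)-N_n(c)\ \bmod p\quad\text{does not depend on }c.
\end{equation}

Take $n=0$. The numbers $N_p(c)$ are nonnegative and add up to $p$. So either they all equal $1$, or $Z_p$ lies in one class. In the second case that class is $0$, since $0\in Z_p$, and then $p^2$ divides $\sigma_2(p)$. As $\gamma_2\neq0$, this is false for large $p$. Thus the elements of $Z_p$ are distinct for all large $p$.

By Lemma \ref{asym}, the probability measures $\frac1n\sum_{\zeta\in Z_n}\delta_{\zeta/n}$ are supported on $[-R,R]$ for large $n$, and their Laplace transforms converge. So they converge weakly. Letting $n$ run through the primes, we see that the limit gives each open interval a mass at most its length. It therefore has no atoms, and the largest multiplicity in $Z_n$ is $o(n)$.

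For $n\le3p$, each class modulo $p$ contains at most $6R+1$ integers of $[-Rn,Rn]$. Hence $N_n(c)=o(p)$, uniformly in $c$ and in $p\le n\le3p$. For large $p$ and $p\le n\le2p$, the differences in (\ref{const}) are then equal as integers. They add up to $p$, so each of them is $1$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{rigid}:} Assume (i). Replacing $A(z)$ by $A(qz)^{1/q}$ multiplies all roots by $q$, so we may suppose that $q=1$. We may also suppose that Lemma \ref{cong} applies, since otherwise (\ref{concl}) already holds. For a large prime $p$, $\tau=2\pi i/p$ and $p\le n\le2p$, that lemma gives
\[
\sum_{\zeta\in Z_{n+p}}e^{\tau\zeta}=\sum_{\zeta\in Z_n}e^{\tau\zeta}.
\]
Put $\Delta_k(u)=\Psi_k(u+2\pi i)-\Psi_k(u)$. By (\ref{expn}),
\[
\tau^{-1}\Delta_0(n\tau)+\Delta_1(n\tau)+\tau\Delta_2(n\tau)=O(p^{-2}).
\]
As $p\to\infty$, the points $n\tau$ approximate every point of the segment $[2\pi i,4\pi i]$. So $\Delta_0$ vanishes on this segment, and hence everywhere. The same argument then applies to $\Delta_1$, and after that to $\Delta_2$. An entire function of exponential type with period $2\pi i$ is a Laurent polynomial in $e^u$. Thus Lemma \ref{crit} applies.

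Assume (ii). The roots of $P_n$ are $O(n)$, so $|P_n(1)|\le(Cn)^n$, and $A$ converges near $0$. Fix $u\ne0$ and put $\tau=u/n$. A progression with parameters $\alpha,\beta,\delta,k,l$ contributes to the left side of (\ref{expn}) the amount
\[
e^{\alpha u+\beta\tau}\,\frac{e^{k\delta u+l\delta\tau}-1}{e^{\delta\tau}-1}\quad(\delta\neq0),\qquad
e^{\alpha u+\beta\tau}\left(\frac{ku}\tau+l\right)\quad(\delta=0).
\]
Expand in powers of $\tau$, and compare the coefficients of $\tau^{-1}$ and $\tau$ with (\ref{expn}). We find that $\Psi_0$ and $\Psi_2$ have the form required in Lemma \ref{crit}. \qed

\medskip
We can now decide which of the weights (\ref{rho}) give a product.

\begin{coro}\label{class}
Consider $(m+1)$-ary trees with equal masses and the same weight (\ref{rho}) at every vertex. Condition {\rm(ii)} holds if and only if $\theta_j=0$ for all $j\ge2$. If the coefficients in (\ref{rho}) are rational, then all the $P_n$ split into linear factors over $\mathbb Q$ if and only if $s(s-1)\Theta(s)$ is a quadratic polynomial with rational roots.
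\end{coro}

\pf By Theorem \ref{general} and (\ref{lag}), $Y_A=e^{-(m+1)w}Y$. The $P_n$ determine $Y_A$. So by Lemma \ref{eval}, equation (\ref{concl}) holds exactly when
\[
s(s-1)\Theta(s)=(s-m-1+a)(s-m-1+b).
\]
The left side is a polynomial exactly when $\theta_j=0$ for all $j\ge2$. Since (\ref{concl}) implies (ii), the first claim follows from Theorem \ref{rigid}.

For the second claim, let $q$ be a common denominator of the $\theta_j$. By (\ref{Y}), $k!\,[w^k]Y$ is an integer polynomial of degree at most $k-1$ in the $\theta_j$. So $Y_A(qw)/q$ is an exponential generating function with integer coefficients. The same is then true of its inverse $g$, and of each $g^k/k!$. Hence the monic polynomial $q^nP_n(X/q)=n!\,[z^n]e^{Xg(z)}$ has integer coefficients, and every rational root of $P_n$ lies in $q^{-1}\mathbb Z$. If all the $P_n$ split, Theorem \ref{rigid} gives (\ref{concl}). The polynomials (\ref{concl}) all split over $\mathbb Q$ exactly when $a$ and $b$ are rational, as one sees from $n=2$ and $n=3$. \qed

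\section{Hook length polynomials with one hook}

Theorem \ref{rigid} concerns factorization in the number of trees. In this section we consider single trees with equal masses, and factorization in the variable $x$ of Lascoux, Du and Liu.

\begin{theo}\label{one}
Let $0\le j\le m$. The polynomials
\[
\sum_{T\in\mathcal T_{m+1}(n)}\prod_v\Bigl(x+\frac1{h_v^{(j)}}\Bigr),\qquad n\ge1,
\]
all split into linear factors over $\mathbb Q$ if and only if $j\le1$.
\end{theo}

\pf The cases $j=0$ and $j=1$ are the formulas of \cite{DL} and \cite{SZ}. Let $j\ge2$ and $d=m+1$. Use the weight
\[
1+\frac{\theta}{d-j}\Bigl(1-\frac1{h_v^{(j)}}\Bigr)=-\frac\theta{d-j}\Bigl(x+\frac1{h_v^{(j)}}\Bigr),\qquad x=-1-\frac{d-j}\theta .
\]
By Theorem \ref{general}, it suffices to find an $n$ for which $Q_n(\theta)=B_n^Y(1+nd)$ does not split over $\mathbb Q$. Put $\lambda=j-\theta$. Then
\[
\widehat Y(s)=\frac{s-j}{s(s-1)(s-\lambda)},\qquad
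Y=-\frac j\lambda+\frac{1-j}{1-\lambda}\,e^w+\kappa e^{\lambda w},\qquad \kappa=\frac{\lambda-j}{\lambda(\lambda-1)} .
\]
Squaring $Y$ and comparing residues, we find that the Laplace transform of $Y^2$ is
\[
L(s)=\frac{2\bigl((s-j)(s-j-1)(s-j-\lambda)+j(j-1)(j-\lambda)\bigr)}{s(s-1)(s-2)(s-\lambda)(s-\lambda-1)(s-2\lambda)} .
\]

Let $p$ be a large prime and $n=p-3$. With $\partial=d/dX$ and $f=w/Y$, we have $B_n^Y(X)=f(\partial)^nX^{n-1}$. Up to degree $p-2$, the coefficients of $f$ are polynomials in $\theta$ with $p$-integral coefficients, and $f^p\equiv1\pmod p$. Since $\partial^3X^{p-1}\equiv-6X^{p-4}$, it follows that
\[
-6B_{p-3}^Y(X)\equiv Y(\partial)^3X^{p-1}=\sum_{k,i}c_{k,i}(X+k+i\lambda)^{p-1},
\quad\text{where } Y^3=\sum_{k,i}c_{k,i}e^{(k+i\lambda)w}.
\]
Set $X=1+nd\equiv1-3d$. None of the $X+k+i\lambda$ with $k+i\le3$ vanishes in $\mathbb F_p(\lambda)$, and in this field
\[
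(X+k+i\lambda)^{p-1}=1+\frac{i(\lambda^p-\lambda)}{X+k+i\lambda}.
\]
Moreover, $\sum c_{k,i}=0$ and $\sum i\,c_{k,i}e^{(k+i\lambda)w}=3\kappa e^{\lambda w}Y^2$. Therefore
\begin{equation}\label{modp}
2Q_{p-3}\equiv\kappa\,(\lambda^p-\lambda)\,L(3d-1-\lambda)\pmod p .
\end{equation}
The right side is a quotient of products of nonzero linear factors over $\mathbb F_p$, multiplied by the cubic
\[
N(\theta)=(\theta+r+j)(\theta+r+j-1)(2\theta+r)+j(j-1)\theta,\qquad r=3(d-j)-1>0 .
\]
For $\theta\le-r/2$, the first term of $N$ is at most $|2\theta+r|/4\le|\theta|/2$ and the second is at most $-2|\theta|$, so $N(\theta)<0$. For $\theta\ge-r/2$ we have $N'(\theta)>0$. Hence $N$ has two nonreal roots.

By the Chebotarev density theorem, $N$ fails to split modulo infinitely many primes $p$. For large such $p$, (\ref{modp}) shows that $Q_{p-3}$ is nonzero modulo $p$ and has an irreducible factor of degree at least two there. By Gauss's lemma, $Q_{p-3}$ does not split over $\mathbb Q$. \qed

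\medskip
\noindent{\bf Remark:} The roots of (\ref{concl}) lie in the additive group generated by $a$ and $b$. Does Theorem \ref{rigid} remain true if one assumes only that all the roots lie in some finitely generated subgroup of $\mathbb C$? We have not been able to decide this. Our proof of case (i) uses the characters $\zeta\mapsto e^{2\pi i\zeta/p}$, and it does not extend as it stands to the integers of a number field.

\end{document}
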